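\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Zp}{Z^{\rm pert}}

\title[WRT functions as Brownian sums]
{Witten--Reshetikhin--Turaev functions of plumbed manifolds as Brownian sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine a resummation which turns the perturbative Chern--Simons series of a negative definite plumbed three-manifold into a $q$-series, for every simple Lie algebra and in the presence of colored fibers. First, we define a $q$-series $\Phi$ by replacing the principal value in the definition of the homological block $\hat Z$ with an average weighted by solid angles. It equals $\hat Z$ for Seifert manifolds, and for all the plumbed homology spheres it has the same expansions as $\hat Z$ at $q=e^{2\pi i/k}$. Second, we prove that $\Phi$ is the Borel sum of the perturbative series with respect to \'Ecalle's Brownian average. Third, we show that the median summation, which gives $\hat Z$ for Seifert manifolds and ${\mathfrak{sl}}_2$, fails to do so for ${\mathfrak{sl}}_3$ and for plumbings with two nodes.
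\end{abstract}

\maketitle

\section{Introduction}

The Witten--Reshetikhin--Turaev (WRT) invariants of a three-manifold are numbers attached to roots of unity. Lawrence--Zagier \cite{LZ} found that, for the Poincar\'e sphere, they are boundary values of a single $q$-series. Gukov--Pei--Putrov--Vafa \cite{GPPV} predicted that such series, the homological blocks $\hat Z$, exist for all three-manifolds, and gave a formula for negative definite plumbings. Park \cite{P} extended the formula to higher rank.

This formula depends on a special presentation of the manifold. Gukov--Mari\~no--Putrov \cite{GMP} proposed an intrinsic description: the blocks should be Borel resummations of the perturbative series at the abelian flat connections. The direction of summation which corresponds to $0<q<1$ is a Stokes direction, so the proposal needs a rule for averaging over the ways of passing the singularities. For ${\mathfrak{sl}}_2$ and Seifert homology spheres, the median summation is the correct rule. This was proved by Fuji--Iwaki--Murakami--Terashima \cite{FIMT}, who allowed a colored fiber and called the resulting series the WRT function, and by Andersen--Misteg{\aa}rd \cite{AM}. See also \cite{CG, AHLMSS}. The authors of \cite{FIMT} asked for an extension of their results to other Lie algebras.

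In this article, we find a rule which works for all negative definite plumbings and all simple Lie algebras. It is the Brownian average of \'Ecalle \cite{EM, Me}, in which a path passes above or below the singularity at $t$ according to the sign of a Brownian motion at time $t$. We denote the resulting summation by $\cS^{\rm B}$. It is defined from the formal series alone. Our main result (Theorem \ref{thm:main}) is
\begin{equation}\label{eq:intro}
\cS^{\rm B}\Zp=\Phi:=\sum_w\Omega_w\,\Phi_w .
\end{equation}
Here $w$ runs over the choices of a Weyl chamber at each node of the plumbing graph, $\Phi_w$ is an explicit $q$-series, and $\Omega_w$ is a solid angle. The block $\hat Z$ is the average of the same series $\Phi_w$ with equal weights. For Seifert manifolds the solid angles are equal, and hence
\begin{equation}
\cS^{\rm B}\Zp=\hat Z\qquad\text{for every simple Lie algebra.}
\end{equation}
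This proves the proposal of \cite{GMP} for negative definite Seifert manifolds in every rank, at each abelian flat connection.

With several nodes, resummation still produces a $q$-series, but it need not be $\hat Z$. For a homology sphere with two nodes we will find
\begin{equation}\label{eq:intro-example}
\cS^{\rm B}\Zp=\hat Z-\frac{2\arctan 6}{\pi}\,q^{\frac12}\prod_{m\ge1}(1-q^m)^2 .
\end{equation}
The WRT invariants do not see such a difference: for homology spheres, $\Phi$ and $\hat Z$ have the same asymptotic expansion at each $e^{2\pi i/k}$ (Theorem \ref{thm:radial}).

We will also show that the median summation cannot be used in place of $\cS^{\rm B}$ (Theorem \ref{thm:median}). It misses $\hat Z$ for ${\mathfrak{sl}}_3$ on infinitely many Brieskorn spheres, and for ${\mathfrak{sl}}_2$ on the manifold in \eqref{eq:intro-example}. In the case treated in \cite{FIMT, AM} all iterated alien derivatives vanish, and the two summations coincide.

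The reason why Brownian motion appears is the following. The perturbative series is a formal Gaussian integral whose integrand has poles on hyperplanes. Its Borel singularities are the numbers $|x_L|^2$, where $x_L$ is the point nearest to the origin on an intersection $L$ of hyperplanes. If $L_1\supset L_2\supset\cdots$, then
\[
\langle x_{L_i},x_{L_j}\rangle=\min(|x_{L_i}|^2,|x_{L_j}|^2).
\]
So, when the contour is shifted by a Gaussian random vector $\eta$, the numbers $\langle\eta,x_{L_i}\rangle$ have the law of a Brownian motion at the times $|x_{L_i}|^2$. We turn this observation into a proof by adding a drift on both sides.

The plan of the paper is as follows. Section \ref{sec:WRT} introduces $\Phi$ and $\Zp$, and states the comparison with $\hat Z$ at roots of unity, which is proved in the appendix. Section \ref{sec:res} contains the resurgent analysis and the proof of \eqref{eq:intro}. Section \ref{sec:med} treats the median sum.

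\begin{rem}
Gaussian averages of sign functions are familiar from the theory of generalized error functions \cite{ABMP}, and a theta function with an arctangent coefficient occurs in the study of rank two false theta functions in \cite{BKMN}. Modular transformations of the ${\mathfrak{sl}}_2$ blocks of negative definite plumbings were obtained by Y.~Murakami \cite{Mu2}. These works start from the $q$-series. What we add is a summation, independent of the manifold and of the Lie algebra, which produces the $q$-series from the divergent series. We prove nothing for indefinite plumbings or for hyperbolic manifolds, so the proposal of \cite{GMP} remains open in general.
\end{rem}

\section{WRT function and perturbative part for plumbed loops}\label{sec:WRT}

This section defines the two sides of \eqref{eq:intro}. Throughout the paper,
\[
q=e^{-1/z},\qquad q^s=e^{-s/z},\qquad {\rm Re}\,z>0 .
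\]
The variable of \cite{FIMT} is $\kappa=-2\pi iz$.

\subsection{Plumbed loops and homological blocks}

Let ${\mathfrak g}$ be a complex simple Lie algebra. Let $\h$ be the real span of its roots, with the invariant inner product $(\,,)$ for which long roots have square length $2$. We write $W$ for the Weyl group, $\epsilon$ for its sign character, $\rho$ for the Weyl vector, $C$ for the open dominant chamber, $P$ for the weight lattice and $Q^\vee$ for the coroot lattice. Put
\[
\delta(x):=\prod_{\alpha>0}\bigl(e^{\pi i(\alpha,x)}-e^{-\pi i(\alpha,x)}\bigr),
\]
and let $\chi_\mu(x)$ be the irreducible character of highest weight $\mu$, written in terms of the exponentials $e^{2\pi i(\nu,x)}$.

A \emph{plumbed loop} is given by a weighted tree with vertex set $V$, whose linking matrix $B$ is negative definite, and a dominant weight $\mu_v$ for each vertex. It represents the plumbed manifold with a regular fiber of color $\mu_v$ at each $v$. The color $0$ means that no knot is present. A vertex of degree at least $3$ is a \emph{node}. Seifert loops are the plumbed loops with at most one node. Set
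\[
A:=-B,\qquad E:=\h^V,\qquad d:=\dim E,\qquad |x|^2:=2\pi^2(x,Ax),
\]
where $(x,Ax)=\sum A_{uv}(x_u,x_v)$. We regard $E$ as a Euclidean space with this norm and its Lebesgue measure, and extend $|x|^2$ holomorphically. Define
\begin{equation}
F(x):=\prod_{v\in V}F_v(x_v),\qquad F_v:=\chi_{\mu_v}\,\delta^{\,2-\deg v}.
\end{equation}

For a family $w=(w_v)$ of elements of $W$ indexed by the nodes, let $C_w\subset E$ be the cone where $\eta_v\in w_vC$ for all nodes $v$. On $E+iC_w$, geometric series give an expansion
\[
F(x)=\sum_{\ell\in P^V}c_w(\ell)\,e^{2\pi i(\ell,x)},
\]
with integers $c_w(\ell)$ of polynomial growth. For $y\in E$, we put
\begin{equation}
\Phi_w(q;y):=q^{\Delta}\sum_{\ell\in P^V}c_w(\ell)\,e^{2\pi i(\ell,y)}\,q^{\frac12(\ell,A^{-1}\ell)},
\end{equation}
where $\Delta:=-\frac12(3\,\#V+{\rm tr}\,B)(\rho,\rho)$. Termwise integration gives
\begin{equation}\label{eq:chamber}
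\Phi_w(q;y)=q^\Delta\Bigl(\frac z\pi\Bigr)^{\frac d2}\int_{E+i\eta}e^{-z|x|^2}F(x+y)\,dx\qquad(\eta\in C_w).
\end{equation}

Let $\hat Z(q;y)$ be the arithmetic mean of the $\Phi_w(q;y)$. Taking this mean is the principal value prescription of \cite{GPPV, P}. The homological block $\hat Z_b$ is the part of $\hat Z(q;0)$ in which $\ell$ lies in a class $b$ modulo the image under $A$ of the root lattice. Abelian flat connections correspond to the points $y$ for which $Ay$ is a tuple of coweights. For those points,
\[
\hat Z(q;y)=\sum_be^{2\pi i(b,y)}\hat Z_b(q),
\]
and the blocks are recovered by a finite Fourier transform. If $\det A=1$, the manifold is an integral homology sphere and there is only one block. We omit $y$ when $y=0$.

\subsection{Perturbative part}

It is convenient to allow an arbitrary Euclidean space $E$ of dimension $d\ge0$. A \emph{trigonometric function} on $E$ is a quotient
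\begin{equation}\label{eq:trig}
f(x)=\frac{p(x)}{\prod_{j=1}^m\sin\pi(\alpha_j(x)-c_j)} .
\end{equation}
Here $p$ is a finite ${\mathbb C}[z]$-linear combination of exponentials $e^{2\pi i\ell(x)}$ with $\ell\in E^*$, the $\alpha_j$ are nonzero elements of one lattice in $E^*$, and $c_j\in{\mathbb R}$. The hyperplanes on which $\alpha_j-c_j$ takes an integer value are the \emph{walls} of $f$.

Let $\Pi$ be the product of those $\alpha_j$ with $c_j\in{\mathbb Z}$. Then $\Pi f$ is holomorphic at $0$. Its Taylor series gives an expansion $f=\sum_kf_k$, where $f_k$ is homogeneous of degree $k$ and $\Pi f_k$ is a polynomial. For $\eta\in E$ with $\Pi(\eta)\neq0$, define formal series in ${\mathbb C}((z^{-1/2}))$ by
\begin{equation}\label{eq:formal}
\varphi_{f,\eta}:=\sum_kz^{-\frac{d+k}2}\int_{E+i\eta}e^{-|x|^2}f_k(x)\,dx,\qquad
\varphi_f:=\EE\,\varphi_{f,\eta}.
\end{equation}
Here and below, $\EE$ and $\PP$ refer to a standard Gaussian vector $\eta$ in $E$. The series $\varphi_{f,\eta}$ depends only on the component of $\{\Pi\neq0\}$ containing $\eta$, so $\varphi_f$ is a finite average.

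The \emph{perturbative part} of a plumbed loop at $y$ is
\begin{equation}
\Zp(z;y):=q^\Delta\Bigl(\frac z\pi\Bigr)^{\frac d2}\varphi_{F(\,\cdot\,+y)},
\end{equation}
with $q^\Delta$ expanded in powers of $1/z$. For $y=0$, no averaging is needed, by Theorem \ref{thm:radial} (i) below. Up to normalization, $\Zp(z;0)$ is the formal Gaussian integral which computes the contribution of the trivial connection from a surgery presentation \cite{Ro, LR, Ma, GPPV}.

\subsection{WRT function and values at roots of unity}

\begin{defi}
The \emph{WRT function} of a plumbed loop is
\begin{equation}
\Phi(q;y):=\sum_w\Omega_w\,\Phi_w(q;y),\qquad \Omega_w:=\PP(\eta\in C_w).
\end{equation}
\end{defi}

Thus $\Omega_w$ is the solid angle of $C_w$, normalized to have total $1$.

\begin{rem}\label{rem:Seifert}
(i) For a Seifert loop, the diagonal action of $W$ on $E$ is isometric and permutes the cones $C_w$ transitively. Hence $\Phi=\hat Z$.

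(ii) The variables on the legs of the tree can be integrated out. For $\kappa>0$ we have
\[
\int_\h e^{-2\pi^2z(\kappa(u,u)-2(u,x))}\,\delta\Bigl(\frac up\Bigr)du
=c\,z^{-\frac{\dim\h}2}\,q^{\frac{(\rho,\rho)}{2\kappa p^2}}\,e^{\frac{2\pi^2z(x,x)}\kappa}\,\delta\Bigl(\frac x{\kappa p}\Bigr)
\]
with a constant $c>0$. Consider the Seifert homology sphere $\Sigma(p_1,\dots,p_n)$, $n\ge3$, with color $\mu$ at the node, and take $y=0$. Repeated use of this formula reduces \eqref{eq:chamber} to an integral over $\h$, with
\begin{equation}\label{eq:Seifert}
f(x)=\chi_\mu(x)\,\frac{\prod_j\delta(x/p_j)}{\delta(x)^{n-2}},\qquad |x|^2=\frac{2\pi^2(x,x)}{p_1\cdots p_n},
\end{equation}
times a constant and powers of $q$ and $z$. The same reduction holds for the formal series, since they are the asymptotic expansions of the integrals (see \eqref{eq:asym}). For ${\mathfrak{sl}}_2$ we obtain the integrand of \cite{FIMT}, and $\Phi$ is their WRT function up to an elementary factor.
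\end{rem}

The following theorem justifies the name of $\Phi$ in general.

\begin{thm}\label{thm:radial}
\begin{itemize}
\item[(i)] The series $\varphi_{F,\eta}$ does not depend on $\eta$.
\item[(ii)] Suppose $\det A=1$, and let $k\ge1$. Then $\Phi_w(e^{2\pi i/k}e^{-t})$ has an asymptotic expansion in powers of $t^{1/2}$ as $t\to+0$, which does not depend on $w$. In particular, $\Phi$ and $\hat Z$ have the same expansion.
\end{itemize}
\end{thm}

The proof is given in Appendix \ref{app}. For ${\mathfrak{sl}}_2$, $\det A=1$ and no knots, Y.~Murakami \cite{Mu1} proved that the radial limit of $\hat Z/(2(q^{1/2}-q^{-1/2}))$ at $e^{2\pi i/k}$, $k\geq 2$, is the WRT invariant. By (ii), the same holds for $\Phi$. See \cite{MT} for radial limits of Seifert manifolds in higher rank.

\section{Resurgent analysis}\label{sec:res}

We work with an arbitrary trigonometric function $f$, and return to plumbed loops at the end. Background on Borel summation and alien operators can be found in \cite{Ba, S}.

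\subsection{Boundary values and wall-crossing}

Let $H$ be a wall with $0\notin H$. Let $x_H$ be its point nearest to $0$, and put $\omega_H:=|x_H|^2$ and $\nu_H:=x_H/|x_H|$. We regard $H$ as a Euclidean space with origin $x_H$, and define
\begin{equation}\label{eq:residue}
f_H(x'):=2\pi i\Res_{t=0}\,e^{-z(2t\sqrt{\omega_H}+t^2)}f(x_H+t\nu_H+x')\,dt .
\end{equation}
This is a trigonometric function on $H$, whose walls are the intersections of $H$ with the other walls.

The construction can be repeated. A \emph{flag} $\bH=(H_1,\dots,H_s)$ is a sequence in which $H_j$ is a wall in $H_{j-1}$ not containing the origin of $H_{j-1}$, with $H_0=E$. Here $0\le s\le d$. We write $f_\bH$ for the iterated residue. The \emph{increments} $\omega_1,\dots,\omega_s$ of $\bH$ are the squared distances between successive origins. By Pythagoras' theorem,
\[
\omega_\bH:=\omega_1+\dots+\omega_s={\rm dist}(0,H_s)^2 .
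\]
The number of flags with $\omega_\bH\le R$ is bounded by a polynomial in $R$.

For $\eta\in E$ and $\lambda\in{\mathbb R}$, consider the vector field $v(x)=\eta+\lambda x$. Suppose that it is transverse to every wall. The walls through a real point $x_0$ divide the directions at $x_0$ into chambers. Near $x_0$, the function $f$ is holomorphic with at most power growth in the tube over the chamber containing $v(x_0)$. Therefore it has a boundary value \cite[Theorem 3.1.15]{Ho}. These boundary values patch to a distribution $f^{\eta,\lambda}$ on $E$.

The walls are invariant under a lattice of translations. Each such translation multiplies each term of \eqref{eq:trig} by a constant of modulus one. Up to these operations only finitely many local boundary values occur, whatever $(\eta,\lambda)$ is. Treating the polynomials in $z$ as scalars, we obtain
\begin{equation}\label{eq:local}
|f^{\eta,\lambda}(\psi)|\le c\,\|\psi\|_{C^N}
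\end{equation}
for test functions $\psi$ supported in any unit ball, with $c$ and $N$ independent of the ball and of $(\eta,\lambda)$. Thus we can define
\begin{equation}
I_f(\eta,\lambda):=f^{\eta,\lambda}\bigl(e^{-z|x|^2}\bigr),\qquad {\rm Re}\,z>0 .
\end{equation}
By Cauchy's theorem, this is the integral of $e^{-z|x|^2}f(x)$ over the contour $\{x+i\varepsilon v(x)\}$ for small $\varepsilon>0$.

The same argument applies to a flag $\bH$. Take the successive normal residues of $f\psi$, which involve only finitely many derivatives of $\psi$, and then a boundary value on $H_s$. This defines a distribution on $E$ supported on $H_s$. It satisfies \eqref{eq:local} with constants independent of the flag, and its value on the Gaussian is $e^{-z\omega_\bH}I_{f_\bH}(\eta',\lambda')$. We will use two consequences without further mention.
\begin{itemize}
\item Sums of such terms over flags, with bounded coefficients, converge absolutely. The convergence is uniform in $(\eta',\lambda')$ and locally uniform in ${\rm Re}\,z>0$.
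\item For each $\omega$, the flags with $\omega_\bH>\omega$ contribute $O(e^{-\omega'z})$ as $z\to+\infty$, for some $\omega'>\omega$.
\end{itemize}

For a wall $H\not\ni0$, let $\eta_H$ be the orthogonal projection of $\eta$ to the direction of $H$, and put
\[
\lambda_H:=-\langle\eta,x_H\rangle/\omega_H ,
\]
where $\langle\,,\rangle$ is the Euclidean inner product. Along $H$, the component of $v$ in the direction $\nu_H$ is $(\lambda-\lambda_H)|x_H|$. We call $\eta$ \emph{generic} if it is tangent to no wall and the numbers $\lambda_H$ are distinct. Almost every $\eta$ is generic, because the vectors $x_H/\omega_H$ are distinct. The numbers $\lambda_H$ are bounded, so $I_f(\eta,\lambda)$ is constant for $\lambda\gg0$ and for $\lambda\ll0$. We denote these two values by $I_f(\eta,\pm\infty)$.

\begin{lem}\label{lem:wall}
If $\eta$ is generic and $\lambda$ differs from all the $\lambda_H$, then
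\begin{equation}\label{eq:wall}
I_f(\eta,\lambda)=I_f(\eta,+\infty)+\sum_{H\not\ni0,\ \lambda_H>\lambda}e^{-z\omega_H}I_{f_H}(\eta_H,\lambda_H).
\end{equation}
\end{lem}

\begin{proof}
By the uniform estimates, it is enough to prove the corresponding identity of distributions on a test function with compact support. Only finitely many walls meet the support, and the distribution changes only when $\lambda$ passes one of their numbers $\lambda_H$.

At $\lambda=\lambda_H$, the field $v$ is tangent to $H$, and equals $\eta_H+\lambda_H(x-x_H)$ there. It is transverse to all the other walls. As $\lambda$ decreases through $\lambda_H$, the normal component of $v$ on $H$ changes from positive to negative. So the contour in the variable $t$ of \eqref{eq:residue} moves from above $t=0$ to below it, and stays on the same side of every other wall.

Keep a small imaginary shift in the tangential direction $v$. The residue theorem in $t$ shows that the jump is $2\pi i$ times the normal residue. Now let the tangential shift tend to $0$. We obtain the boundary value of this residue on $H$ along $\eta_H+\lambda_H(x-x_H)$, as claimed.
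\end{proof}

\subsection{Borel sum and Stokes automorphism}

Let $\zeta$ be the Borel variable dual to $z$. We write $\cS^+$ and $\cS^-$ for the Borel sums in the directions with $\arg\zeta$ slightly positive and slightly negative. Finitely many nonnegative powers of $z$ are summed as they stand.

\begin{lem}\label{lem:Borel}
For generic $\eta$, the series $\varphi_{f,\eta}$ is Borel summable in every direction other than the positive real axis, and
\[
\cS^\pm\varphi_{f,\eta}=I_f(\eta,\pm\infty).
\]
\end{lem}

\begin{proof}
We may assume that $f$ does not depend on $z$. Fix $0<\theta<\pi$. For small $\varepsilon>0$, the contour $e^{i\theta}(E+i\varepsilon\eta)$ avoids the poles. The integral of $e^{-z|x|^2}f$ over it converges for $|\arg z+2\theta|<\pi/2$. As $\theta$ varies, these integrals continue one another, and for small $\theta$ they equal $I_f(\eta,+\infty)$.

Let $\|x\|$ be the Hermitian norm. In a thin tube around $e^{i\theta}E$, the function $\Pi f$ is holomorphic and bounded by $ce^{c\|x\|}$. Hence its Taylor remainder of order $N$ is bounded there by $c^{N+1}\|x\|^Ne^{c\|x\|}$, after enlarging $c$. Take $\varepsilon=|z|^{-1/2}$ with $|z|$ large. On the contour, $|\Pi|\ge c'|z|^{-\deg\Pi/2}$. Therefore the remainder contributes at most
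\[
c^{N+1}\,\Gamma(1+N/2)\,|z|^{-(N+d-\deg\Pi)/2},
\]
uniformly on closed subsectors, with a new constant $c$. By homogeneity, the Taylor terms integrate to the terms of \eqref{eq:formal}.

So $I_f(\eta,+\infty)$ has $\varphi_{f,\eta}$ as a Gevrey-$1$ expansion in $1/z$ on the sector $-5\pi/2<\arg z<\pi/2$. By Watson's theorem \cite{Ba}, it is the Borel sum in all the directions $0<\arg\zeta<2\pi$. The argument for $I_f(\eta,-\infty)$ is the same, with $-\pi<\theta<0$.
\end{proof}

Lemmas \ref{lem:wall} and \ref{lem:Borel} show in particular that
\begin{equation}\label{eq:asym}
\int_{E+i\eta}e^{-z|x|^2}f(x)\,dx=I_f(\eta,0)\sim\varphi_{f,\eta}\qquad(z\to+\infty).
\end{equation}

We now average over $\eta$. For $\omega>0$ and $-\infty\le\lambda<+\infty$, put
\[
g_\omega(\mu):=\sqrt{\frac\omega{2\pi}}\,e^{-\omega\mu^2/2},\qquad
K_\lambda(\omega_1,\dots,\omega_s):=\int_{\lambda<\mu_1<\dots<\mu_s}\prod_{j=1}^sg_{\omega_j}(\mu_j)\,d\mu_j ,
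\]
with $K_\lambda=1$ for $s=0$. These numbers lie in $[0,1]$, and $K_{-\infty}(\omega)=1$. We write $K_\lambda(\bH)$ for the value at the increments of $\bH$.

\begin{prop}\label{prop:flags}
For $-\infty\le\lambda<+\infty$, we have
\begin{equation}\label{eq:flags}
\EE\,I_f(\eta,\lambda)=\sum_\bH K_\lambda(\bH)\,e^{-z\omega_\bH}\,\cS^+\varphi_{f_\bH}.
\end{equation}
\end{prop}

\begin{proof}
The random variable $\lambda_H$ has density $g_{\omega_H}$. The vector $\eta_H$ is a standard Gaussian vector in $H$, and is independent of $\lambda_H$. Put $G_\lambda(f):=\EE\,I_f(\eta,\lambda)$. Taking the expectation in \eqref{eq:wall} and using Lemma \ref{lem:Borel}, we get
\[
G_\lambda(f)=\cS^+\varphi_f+\sum_{H\not\ni0}e^{-z\omega_H}\int_\lambda^\infty g_{\omega_H}(\mu)\,G_\mu(f_H)\,d\mu .
\]
Iterating this identity $d$ times gives \eqref{eq:flags}.
\end{proof}

Let ${\mathcal R}\subset{\mathbb C}((z^{-1/2}))$ be the span of the series $\varphi_f$, for all trigonometric functions in all dimensions. The case $\lambda=-\infty$ of \eqref{eq:flags} shows that every $\varphi\in{\mathcal R}$ satisfies
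\begin{equation}\label{eq:Stokes}
\cS^-\varphi=\cS^+\varphi+\sum_{\omega>0}e^{-\omega z}\,\cS^+\Delta^+_\omega\varphi ,
\end{equation}
where $\Delta_\omega^+\varphi\in{\mathcal R}$ vanishes for $\omega$ outside a discrete set. Explicitly,
\begin{equation}\label{eq:Delta}
\Delta^+_\omega\varphi_f=\sum_{\omega_\bH=\omega}K_{-\infty}(\bH)\,\varphi_{f_\bH}.
\end{equation}

The Borel sum of a nonzero series is asymptotic to a nonzero multiple of a power of $z$. Hence the behavior of \eqref{eq:Stokes} as $z\to+\infty$ determines the series $\Delta_\omega^+\varphi$ one after another. They therefore depend only on $\varphi$, and not on its integral representation. The linear operators $\Delta_\omega^+$ are the homogeneous components of the Stokes automorphism
\[
{\mathfrak S}:=1+\sum_{\omega>0}e^{-\omega z}\Delta^+_\omega,\qquad \cS^-=\cS^+\circ{\mathfrak S}.
\]

The operators $\cS^\pm$ commute with multiplication by powers of $z^{1/2}$ and by $q^s$. So do the $\Delta_\omega^+$, and we extend all the constructions below to such multiples. In this way they apply to $\Zp$.

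\subsection{Brownian sum}

Let $\beta_t$ be a standard Brownian motion starting at $0$, and put $Y_t:=\beta_t+\lambda t$. For positive numbers $\omega_1,\dots,\omega_s$, write $t_j:=\omega_1+\dots+\omega_j$ and define
\[
M_\lambda(\omega_1,\dots,\omega_s):=(-1)^{s-1}\,{\rm Prob}\bigl(Y_{t_1}>0,\dots,Y_{t_{s-1}}>0,\ Y_{t_s}<0\bigr).
\]
For the empty sequence put $M_\lambda=1$. Set
\begin{equation}
U_\lambda:=\sum_{s\ge0}\ \sum_{\omega_1,\dots,\omega_s}M_\lambda(\omega_1,\dots,\omega_s)\,e^{-t_sz}\,\Delta^+_{\omega_s}\cdots\Delta^+_{\omega_1}.
\end{equation}

\begin{defi}
The \emph{Brownian sum} of $\varphi$ is $\cS^{\rm B}\varphi:=\cS^+(U_0\varphi)$.
\end{defi}

This is the summation attached to the Brownian average of \cite{EM, Me}, written in terms of the operators $\Delta^+_\omega$. We use only the formula just given. By \eqref{eq:Delta}, $U_\lambda\varphi_f$ is a sum over flags with coefficients of modulus at most $2^d$. In particular, the series defining $\cS^{\rm B}\varphi$ converges.

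We introduce a second family of operators by means of the Brownian bridge:
\begin{align*}
N(\omega_1,\dots,\omega_s)&:=(-1)^{s-1}\,{\rm Prob}\bigl(\beta_{t_1}>0,\dots,\beta_{t_{s-1}}>0\ \big|\ \beta_{t_s}=0\bigr),\\
D_\omega&:=\sum_{s\ge1}\ \sum_{\omega_1+\dots+\omega_s=\omega}N(\omega_1,\dots,\omega_s)\,\Delta^+_{\omega_s}\cdots\Delta^+_{\omega_1}.
\end{align*}

\begin{lem}\label{lem:drift}
We have $U_{-\infty}={\mathfrak S}$ and, for $-\infty\le\lambda<+\infty$,
\begin{equation}\label{eq:ordered}
U_\lambda=\sum_{s\ge0}\ \sum_{\omega_1,\dots,\omega_s}K_\lambda(\omega_1,\dots,\omega_s)\,e^{-t_sz}\,D_{\omega_s}\cdots D_{\omega_1}.
\end{equation}
\end{lem}

\begin{proof}
For $s\ge1$, the number $M_\lambda$ tends to $0$ as $\lambda\to+\infty$. As $\lambda\to-\infty$, it tends to $1$ if $s=1$ and to $0$ if $s\ge2$. Thus $U_{+\infty}=1$ and $U_{-\infty}={\mathfrak S}$.

The event in the definition of $M_\lambda$ is bounded by the hyperplanes $\beta_{t_j}=-\lambda t_j$. The $j$-th one moves with speed $t_j$, and $t_j$ times the density of $\beta_{t_j}$ at $-\lambda t_j$ equals $g_{t_j}(\lambda)$. Condition on $Y_{t_j}=0$. The process before $t_j$ is then a Brownian bridge, whose law does not depend on $\lambda$. The process after $t_j$ is an independent copy of $Y$. Increasing $\lambda$ enlarges the event across the faces with $j<s$, and shrinks it across the last face. Taking the signs in $M_\lambda$ and $N$ into account, we get
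\[
\partial_\lambda M_\lambda(\omega_1,\dots,\omega_s)=-\sum_{j=1}^sg_{t_j}(\lambda)\,N(\omega_1,\dots,\omega_j)\,M_\lambda(\omega_{j+1},\dots,\omega_s).
\]
Hence
\[
U_\lambda=1+\sum_{\omega>0}e^{-\omega z}\int_\lambda^\infty g_\omega(\mu)\,U_\mu D_\omega\,d\mu ,
\]
and iteration gives \eqref{eq:ordered}.
\end{proof}

\subsection{WRT function as Brownian sum}

The key point is that $D_\omega$, unlike $\Delta_\omega^+$, receives no contribution from intersections of walls.

\begin{prop}\label{prop:key}
For every trigonometric function $f$ and every $\omega>0$,
\begin{equation}\label{eq:key}
D_\omega\varphi_f=\sum_{H:\ \omega_H=\omega}\varphi_{f_H}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$ both sides vanish. Fix $f$ with $d\ge1$. By \eqref{eq:Delta}, both sides vanish unless $\omega$ belongs to the discrete set of the numbers $\omega_\bH$. We use a second induction on $\omega$ in this set.

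The coefficient of $e^{-\omega z}$ in \eqref{eq:ordered} at $\lambda=-\infty$ gives
\[
\Delta^+_\omega\varphi_f=D_\omega\varphi_f+\sum_{s\ge2}\ \sum_{\omega_1+\dots+\omega_s=\omega}K_{-\infty}(\omega_1,\dots,\omega_s)\,D_{\omega_s}\cdots D_{\omega_1}\varphi_f .
\]
In the terms with $s\ge2$ we have $\omega_1<\omega$. So the second induction applies to $D_{\omega_1}\varphi_f$, and the first applies to the remaining operators. It follows that $D_{\omega_s}\cdots D_{\omega_1}\varphi_f$ is the sum of $\varphi_{f_\bH}$ over the flags with increments $\omega_1,\dots,\omega_s$.

The terms with $s\ge2$ are therefore exactly the terms of \eqref{eq:Delta} coming from flags of length at least $2$. Subtracting them leaves \eqref{eq:key}.
\end{proof}

We can now prove our main theorem.

\begin{thm}\label{thm:main}
For every trigonometric function $f$ and ${\rm Re}\,z>0$,
\begin{equation}\label{eq:general}
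\cS^{\rm B}\varphi_f=\EE\int_{E+i\eta}e^{-z|x|^2}f(x)\,dx .
\end{equation}
Consequently, for every plumbed loop, every simple Lie algebra and every $y\in E$,
\begin{equation}\label{eq:main}
\cS^{\rm B}\Zp(z;y)=\Phi(e^{-1/z};y).
\end{equation}
For Seifert loops, the right-hand side is $\hat Z(e^{-1/z};y)$.
\end{thm}

\begin{proof}
Lemma \ref{lem:drift} and Proposition \ref{prop:key} give
\[
\cS^{\rm B}\varphi_f=\sum_\bH K_0(\bH)\,e^{-z\omega_\bH}\,\cS^+\varphi_{f_\bH}.
\]
By Proposition \ref{prop:flags}, this equals $\EE\,I_f(\eta,0)$, which proves \eqref{eq:general}.

Now take $f=F(\,\cdot\,+y)$ and multiply by $q^\Delta(z/\pi)^{d/2}$. By \eqref{eq:chamber}, the integral becomes $\Phi_w(q;y)$ on the event $\eta\in C_w$, which has probability $\Omega_w$. This proves \eqref{eq:main}. The last assertion is Remark \ref{rem:Seifert} (i).
\end{proof}

\begin{rem}
The theorem shows that $\Phi$ is a function of the perturbative series alone. Two plumbed loops with the same perturbative series have the same WRT function, whatever their plumbing graphs are. The proof also gives the exact transseries of $\Phi$: it is \eqref{eq:flags} at $\lambda=0$, multiplied by $q^\Delta(z/\pi)^{d/2}$.
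\end{rem}

\section{Comparison with the median sum}\label{sec:med}

The median sum used in \cite{FIMT} is $\cS^{\rm med}:=\cS^+\circ{\mathfrak S}^{1/2}$. Put ${\mathcal D}:=\sum_\omega e^{-\omega z}D_\omega$. If $d=1$, then both ${\mathfrak S}^{1/2}$ and $U_0$ act on $\varphi_f$ as $1+{\mathcal D}/2$. In view of \eqref{eq:Seifert}, Theorem \ref{thm:main} thus contains the median summation theorem of \cite{FIMT}. In dimension two the summations differ.

\subsection{Integrals of dimension two}

Let $d=2$. A flag of length two is a pair $(H,a)$, where $H\not\ni0$ is a wall and $a\ne x_H$ is a point at which $H$ meets another wall. The residue $f_{H,a}$ is a polynomial in $z$. Let $\theta(H,a)\in(0,\pi/2)$ be the angle between $x_H$ and $a$.

\begin{lem}\label{lem:two}
If $d=2$, then
\begin{equation}\label{eq:two}
\cS^{\rm med}\varphi_f-\cS^{\rm B}\varphi_f=\sum_{(H,a)}\Bigl(\frac{\theta(H,a)}{2\pi}-\frac18\Bigr)e^{-z|a|^2}f_{H,a}.
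\end{equation}
\end{lem}

\begin{proof}
By symmetry, $K_{-\infty}(\omega_1,\omega_2)=1/2$ and $K_0(\omega)=1/2$. Since ${\mathcal D}^3\varphi_f=0$, we have
\[
{\mathfrak S}=1+{\mathcal D}+\tfrac12{\mathcal D}^2,\qquad {\mathfrak S}^{1/2}=1+\tfrac12{\mathcal D}+\tfrac18{\mathcal D}^2
\]
on $\varphi_f$. On the other hand, $K_0(\omega_1,\omega_2)$ is the Gaussian measure of a plane sector. It equals $1/4-\theta/2\pi$, where $\tan\theta=\sqrt{\omega_2/\omega_1}$. For the increments of $(H,a)$, this angle is $\theta(H,a)$. Now apply \eqref{eq:ordered} and Proposition \ref{prop:key}.
\end{proof}

\subsection{Failure of the median summation}

Let $\Gamma$ be the tree with two adjacent nodes of weights $-1$ and $-7$, each of which carries two leaves of weights $-2$ and $-3$. It is negative definite and has $\det A=1$.

\begin{thm}\label{thm:median}
Let all the colors be $0$, and let $y=0$.
\begin{itemize}
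\item[(i)] For ${\mathfrak g}={\mathfrak{sl}}_3$ and every Brieskorn homology sphere $\Sigma(p_1,p_2,p_3)$ with all $p_j\ge3$, we have $\cS^{\rm med}\Zp\ne\hat Z$.
\item[(ii)] For ${\mathfrak g}={\mathfrak{sl}}_2$ and the graph $\Gamma$, formula \eqref{eq:intro-example} holds, and $\cS^{\rm med}\Zp$ is equal to neither $\hat Z$ nor $\Phi$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of (i)]
By Theorem \ref{thm:main}, it suffices to show that \eqref{eq:two} is nonzero for the function $f=\delta(x)^{-1}\prod_j\delta(x/p_j)$ of \eqref{eq:Seifert}. The walls meet at the points of the weight lattice. The nonzero points of smallest norm are the six minuscule weights, followed by the six roots.

At a minuscule weight $a$, one positive root $\gamma$ vanishes, and $f$ is divisible by $(\gamma,x)^2$ near $a$. The other two walls through $a$ are simple poles. The residue on either of them is therefore regular at $a$, and these points contribute nothing.

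At $a=\rho$, the positive roots take the values $1,1,2$. The numerator of $f$ does not vanish there, because $p_j\ge3$. The point $a$ is the origin of the wall $(\rho,x)=2$, so this wall gives no flag. For each of the other two walls $H$ we have $\theta(H,a)=\pi/3$. The function $f_H$ is independent of $z$ and has a pole of order exactly two at $a$. By \eqref{eq:residue}, $f_{H,a}$ has degree exactly one in $z$.

The group generated by $W$ and the diagram automorphism preserves $f$ and the metric. It permutes the twelve flags ending at roots transitively, so their residues are equal. The leading term of \eqref{eq:two} as $z\to+\infty$ is thus
\[
12\Bigl(\frac16-\frac18\Bigr)e^{-z|\rho|^2}f_{H,\rho}\neq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Here $\Delta=0$. Integrate out the four leaves as in Remark \ref{rem:Seifert}, which gives the factor $q^{5/12}$. Let $s_1,s_2$ be the values of the positive root on the two node variables. We obtain
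\[
|x|^2=\frac{\pi^2}6\bigl((s_1-6s_2)^2+s_2^2\bigr),\qquad f=h(s_1)h(s_2),
\]
where
\[
h(s)=\frac{(u^3-u^{-3})(u^2-u^{-2})}{u^6-u^{-6}},\qquad u=e^{\pi is/6}.
\]
Let $\chi$ be the even character modulo $12$ with $\chi(1)=1$ and $\chi(5)=-1$. The function $h$ is odd, and $h=-\sum_{n>0}\chi(n)u^n$ for ${\rm Im}\,s>0$. Its poles are simple, and its residue at an integer $n$ is a fixed nonzero multiple of $\chi(n)$.

Label the chambers by the signs of ${\rm Im}\,s_1$ and ${\rm Im}\,s_2$. We have $\Phi_{--}=\Phi_{++}$ and $\Phi_{-+}=\Phi_{+-}$. Since $\chi(n+6)=-\chi(n)$,
\begin{align*}
\Phi_{++}-\Phi_{+-}&=q^{\frac5{12}}\sum_{n_1>0,\ n_2\in{\mathbb Z}}\chi(n_1)\chi(n_2)\,q^{\frac{n_1^2+(6n_1+n_2)^2}{24}}\\
&=-2q^{\frac12}\prod_{m\ge1}(1-q^m)^2 ,
\end{align*}
by Euler's pentagonal number theorem. The normals of the two families of walls make the angle $\phi:=\arctan(1/6)$. Hence
\[
\Omega_{++}=\Omega_{--}=\frac14+\frac{\pi/2-\phi}{2\pi},\qquad \Omega_{+-}=\Omega_{-+}=\frac14-\frac{\pi/2-\phi}{2\pi}.
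\]
Since $\pi/2-\phi=\arctan6$, this proves \eqref{eq:intro-example}.

For the last assertion we drop the common elementary factor. Let $\Theta_a$ be $(2\pi i)^2$ times the double residue of $e^{-z|x|^2}f$ at $a=(a_1,a_2)\in{\mathbb Z}^2$. It is a fixed nonzero multiple of $\chi(a_1)\chi(a_2)e^{-z|a|^2}$. By the residue theorem, the alternating sum of the four chamber integrals is $\sum_a\Theta_a$. Therefore
\begin{equation}\label{eq:PV}
\Phi-\hat Z\quad\text{corresponds to}\quad\frac{\pi/2-\phi}{2\pi}\sum_a\Theta_a .
\end{equation}
The points of smallest norm with $\Theta_a\ne0$ are $\pm(5,1)$ and $\pm(7,1)$, and the four values of $\Theta_a$ are equal.

For a flag $(H,a)$ we have $e^{-z|a|^2}f_{H,a}=\pm\Theta_a$. If $H=\{s_j=a_j\}$, the sign is the product of the sign of $a_j$ and the sign of the change in the other coordinate from $x_H$ to $a$. The origins of the walls $s_1=5$, $s_1=7$ and $s_2=1$ are $(5,30/37)$, $(7,42/37)$ and $(6,1)$. This gives the following data.
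\[
\begin{array}{c|cc|cc}
a&\multicolumn{2}{c|}{(5,1)}&\multicolumn{2}{c}{(7,1)}\\ \hline
H&s_1=5&s_2=1&s_1=7&s_2=1\\
\text{sign}&+&-&-&+\\
\theta(H,a)&\pi/4+\phi&\pi/4&\pi/4-\phi&\pi/4
\end{array}
\]
The data for $-a$ are the same. So each of the four points contributes $\phi\,\Theta_a/2\pi$ to \eqref{eq:two}, and the median sum differs from $\Phi$. Adding \eqref{eq:PV}, we see that each point contributes $\Theta_a/4$ to the difference between the median sum and $\hat Z$. This difference is nonzero as well.
\end{proof}

\begin{rem}
The arithmetic mean $(\cS^++\cS^-)/2$ does no better. For this mean, the term $-1/8$ is absent from \eqref{eq:two}, and both proofs go through unchanged.
\end{rem}

\appendix

\section{Proof of Theorem \ref{thm:radial}}\label{app}

We remove the leaves of the tree one at a time, in the spirit of the pruning argument of \cite{Mu1}. We prove (ii) first.

Let $X:=P/kQ^\vee$. The lattice $Q^\vee$ is even and dual to $P$, and $\det A=1$. Hence $e^{-\pi i(\lambda,A\lambda)/k}$ is a well-defined quadratic function on $X^V$ whose bicharacter is nondegenerate. Its Gauss sum $G$ is therefore nonzero. Completing the square, we have
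\[
e^{\frac{\pi i}k(\ell,A^{-1}\ell)}=\frac1G\sum_{\lambda\in X^V}e^{-\frac{\pi i}k(\lambda,A\lambda)+\frac{2\pi i}k(\ell,\lambda)}\qquad(\ell\in P^V).
\]
Up to a factor independent of $w$, the value $\Phi_w(e^{2\pi i/k}e^{-1/z})$ is thus
\[
\sum_{\lambda\in X^V}e^{-\frac{\pi i}k(\lambda,A\lambda)}\int_{E+i\eta}e^{-z|x|^2}F(x+\lambda/k)\,dx\qquad(\eta\in C_w).
\]
By \eqref{eq:asym}, it has an asymptotic expansion in powers of $z^{-1/2}$. Each coefficient is a finite sum of expressions
\begin{equation}\label{eq:J}
J(\eta)=\sum_{\lambda\in X^V}e^{-\frac{\pi i}k(\lambda,A\lambda)}\int_{E+i\eta}e^{-2\pi^2(x,A'x)}\prod_vh_v(\lambda_v,x_v)\,dx .
\end{equation}
Here $A'=A$, and $h_v(\lambda,\cdot)$ is the homogeneous part of $F_v(\,\cdot\,+\lambda/k)$ of some degree which does not depend on $\lambda$.

For $\lambda\in X$, let $\pi_\lambda(x)$ be the product of the $(\alpha,x)$ over the positive roots with $(\alpha,\lambda)\in k{\mathbb Z}$. We say that a function $h(\lambda,x)$ has \emph{type $m$} if
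\[
h(\sigma\lambda,\sigma x)=\epsilon(\sigma)^mh(\lambda,x)\quad(\sigma\in W),\qquad h(\lambda,\cdot)\in\pi_\lambda^{2-m}\,{\mathbb C}[x].
\]
Near $x=0$, the function $\delta(x+\lambda/k)$ is $\pi_\lambda(x)$ times a unit. So $h_v$ has type $\deg v$.

We claim that \eqref{eq:J} is independent of $\eta$ whenever each $h_v$ has type $\deg v$. In this claim, $A$ may be any symmetric integer matrix and $A'$ any positive definite real matrix, provided their off-diagonal entries are supported on the edges of the tree. We use induction on $\#V$. If there is only one vertex, the integrand is entire and the claim is clear.

Otherwise, let $u$ be a leaf and $v$ its neighbor. The function $h_u$ is a polynomial in $x_u$. Sum over $\lambda_u$ and integrate over $x_u$. This replaces $A$ by its restriction to the smaller tree and $A'$ by its Schur complement. It also produces a factor $h(\lambda_v,x_v)$, polynomial in $x_v$ and independent of $\eta$. Changing the variables $(\lambda_u,x_u)$ by $\sigma\in W$ shows that
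\[
h(\sigma\lambda,\sigma x)=\epsilon(\sigma)h(\lambda,x).
\]
If $(\alpha,\lambda)\in k{\mathbb Z}$, the reflection in $\alpha$ fixes the class of $\lambda$ in $X$. Then $h(\lambda,\cdot)$ vanishes on the hyperplane $(\alpha,x)=0$. Hence $\pi_\lambda$ divides $h(\lambda,\cdot)$, and $h\,h_v$ has type $\deg v-1$. This is the degree of $v$ in the smaller tree, so the induction hypothesis applies. This proves (ii).

For (i), the coefficients of $\varphi_{F,\eta}$ are sums of expressions \eqref{eq:J} in which $X$ is replaced by the single point $\lambda=0$. The same induction applies, and it does not use the assumption $\det A=1$. \qed

\end{document}
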